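\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\setlist[enumerate]{label=(\roman*)}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large \bf Domains of attraction of quasi-stationary distributions for downward skip-free Markov chains}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
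The domain of attraction of every quasi-stationary distribution is determined for downward skip-free Markov chains with bounded upward jumps, arbitrary rates and a non-entrance boundary. This class contains all birth-and-death processes with more than one quasi-stationary distribution. An initial distribution is attracted to a given non-minimal one if and only if its tail matches the reciprocal of an exponential moment of the absorption time, with a precision set by the variance of that time. The Yaglom limit is shown to exist, and the domain of attraction of the minimal distribution is characterized. The criterion for the non-minimal distributions is also proved for one-dimensional diffusions.
\end{abstract}

\section{Introduction}

Let $X$ be the minimal continuous-time Markov chain on $\bN=\{0,1,2,\dots\}$ with a stable and conservative $Q$-matrix such that, for some integer $d\geq1$,
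\begin{align}
Q(x,y)=0\quad\text{unless}\quad x-1\leq y\leq x+d. \label{jumps}
\end{align}
The case $d=1$ is that of birth-and-death processes. No bound or regularity is imposed on the rates. Put $\tau_y:=\inf\{t\geq0\mid X_t=y\}$ and $\tau:=\tau_0$. We suppose that $0$ is a trap, that $\bN\setminus\{0\}$ is irreducible and that $\tau<\infty$ almost surely. Initial distributions are always carried by $\bN\setminus\{0\}$. The \textit{domain of attraction} of a probability distribution $\nu$ is the set of initial distributions $\mu$ with
\begin{align}
\lim_{t\to\infty}\bP_\mu[X_t=y\mid\tau>t]=\nu(y)\quad(y\geq1). \nonumber
\end{align}
It is non-empty exactly when $\nu$ is a quasi-stationary distribution.

Yamato \cite[Theorem 1.2]{Y} found all quasi-stationary distributions of downward skip-free chains, extending van Doorn's theorem \cite{vD} on birth-and-death processes. Let $\lambda_0:=\sup\{\theta\mid\bE_x[\e^{\theta\tau}]<\infty\}$, which is finite and does not depend on $x\geq1$. If $\lambda_0=0$, there is no quasi-stationary distribution. If $\bE_x[\tau]$ is bounded in $x$ (the \textit{entrance} case), there is exactly one; for convergence in this case see \cite{Y,Y3,ZZ}. Throughout the paper we are in the remaining case
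\begin{align}
\lambda_0>0\quad\text{and}\quad\lim_{x\to\infty}\bE_x[\tau]=\infty. \label{standing}
\end{align}
The quasi-stationary distributions are then given in terms of the scale function $W^{(q)}$ of \cite{Y} by
\begin{align}
\nu_\lambda(x)=\lambda W^{(-\lambda)}(0,x),\qquad\bP_{\nu_\lambda}[\tau>t]=\e^{-\lambda t}\qquad(0<\lambda\leq\lambda_0). \nonumber
\end{align}
We write $\cD_\lambda$ for the domain of attraction of $\nu_\lambda$. Our purpose is to determine $\cD_\lambda$ for every $\lambda$.

Once the quasi-stationary distributions are known, this is the remaining half of the problem of quasi-stationarity as formulated by Pakes \cite{Pakes}. For birth-and-death processes, van Doorn \cite{vD} proved that finitely supported distributions belong to $\cD_{\lambda_0}$ and pointed out that infinite supports call for tail conditions. Villemonais \cite{V} gave sufficient conditions for $\cD_{\lambda_0}$ under a Lyapunov assumption. The earlier tail criteria for non-minimal distributions that we know concern models with explicit formulas. For subcritical branching processes the answer is regular variation of the tail (Rubin and Vere-Jones \cite{RV}; see Li \cite{Li} for random environments). Sufficient conditions were found by Mart\'inez, Picco and San Mart\'in \cite{MPS} for Brownian motion with drift, by Lladser and San Mart\'in \cite{LS} for the Ornstein--Uhlenbeck process and by Yamato \cite{Y2} for Kummer diffusions. For Brownian motion with drift the minimal domain is known exactly \cite{MPS,T}. Recently Pollett \cite{P} obtained sufficient conditions for the birth-and-death process with constant rates, and left the complete description open even in that case.

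When $d\geq2$, the existence of the Yaglom limit, that is, convergence from a fixed state, is itself part of the problem. Kesten's theorem \cite{K} treats discrete-time chains with bounded jumps under uniform irreducibility and aperiodicity, and so does not cover unbounded rates. Results under other additional assumptions are in Kijima \cite{Ki}, Ferrari and Rolla \cite{FR} and Cerf \cite{C}.

Our approach starts from the fact that $\tau$ is a sum of independent passage times. The bound on the jumps forces their Laplace exponents to preserve a family of half-planes. Harnack's inequality then gives estimates which hold however irregular the rates are. They yield sharp large deviation asymptotics for $\tau$, and from these a Tauberian theorem linking the tails of $X_0$ and $\tau$. At $\lambda_0$ such asymptotics are not available. There we use a maximum principle in space-time to carry the estimates from $\theta<\lambda_0$ into the critical region.

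\subsection{Main results}

For $\theta<\lambda_0$ and $x\geq0$, set
\begin{align}
g_\theta(x):=\bE_x[\e^{\theta\tau}],\quad\Lambda_x(\theta):=\log g_\theta(x),\quad m_\theta(x):=\Lambda_x'(\theta),\quad v_\theta(x):=\Lambda_x''(\theta). \nonumber
\end{align}
Thus $m:=m_0$ and $v:=v_0$ are the mean and the variance of $\tau$. Both increase in $x$. We have $m(\infty)=\infty$, while $v(\infty)$ may be finite or infinite. We also write
\begin{align}
\bar\mu(x):=\mu[x,\infty),\qquad S_\mu(t):=\bP_\mu[\tau>t],\qquad S_x(t):=\bP_x[\tau>t]\qquad(t\in\bR). \nonumber
\end{align}
We call a function $L$ \textit{flat} if $L(x)$ is finite for large $x$ and
\begin{align}
\lim_{x\to\infty}\ \sup_{y\geq x}\frac{|L(y)-L(x)|}{v(x)+m(y)-m(x)}=0. \label{flat}
\end{align}
The first theorem settles the non-minimal distributions. It is proved in Section \ref{sec:nonmin}.

\begin{Thm}\label{thm:nonmin}
Let $0<\lambda<\lambda_0$. Then $\mu\in\cD_\lambda$ if and only if the function
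\begin{align}
x\longmapsto\log\big(\bar\mu(x)\,\bE_x[\e^{\lambda\tau}]\big) \nonumber
\end{align}
is flat.
\end{Thm}

The two kinds of condition met in the solvable models, logarithmic asymptotics and regular variation, are the extreme cases of flatness.

\begin{Cor}\label{cor:regimes}
Let $0<\lambda<\lambda_0$.
\begin{enumerate}
\item Suppose $\inf_{x\geq1}v(x)/m(x)>0$, as happens for bounded rates. Then $\mu\in\cD_\lambda$ if and only if $\log\bar\mu(x)\sim-\log g_\lambda(x)$.
\item Suppose $v(\infty)<\infty$. Then $\mu\in\cD_\lambda$ if and only if $u\mapsto\bP_\mu[\e^{m(X_0)}\geq u]$ varies regularly with index $-\lambda$.
\end{enumerate}
\end{Cor}

We turn to the minimal distribution. The next result, proved in Section \ref{sec:yaglom}, gives the Yaglom limit uniformly in the starting point.

\begin{Thm}\label{thm:yaglom}
Let $x_n\geq1$ and $t_n$ satisfy $t_n-m_\theta(x_n)\to\infty$ for every $\theta\in(0,\lambda_0)$. Then
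\begin{align}
\lim_{n\to\infty}\bP_{x_n}[X_{t_n}=y\mid\tau>t_n]=\nu_{\lambda_0}(y)\quad(y\geq1). \nonumber
\end{align}
In particular, $\nu_{\lambda_0}$ is the Yaglom limit from every state.
\end{Thm}

The bound on the upward jumps cannot be dropped here; see Proposition \ref{prop:counter}. The whole of $\cD_{\lambda_0}$ is described by comparing the mass of $\mu$ above $x$ with a weighted sum of its masses below $x$.

\begin{Thm}\label{thm:min}
We have $\mu\in\cD_{\lambda_0}$ if and only if, for every $\theta\in(0,\lambda_0)$,
\begin{align}
\bar\mu(x)\,g_\theta(x)\,\e^{-\theta m_\theta(x)}=o\Big(\sum_{y<x}\mu(y)S_y(m_\theta(x))\Big)\quad(x\to\infty). \label{M}
\end{align}
\end{Thm}

The weights in \eqref{M} are survival probabilities from fixed states, so this criterion is less explicit than Theorem \ref{thm:nonmin}. They can be eliminated in the two principal cases. Put $\lambda_1:=\sup\{\theta\mid\bE_x[\e^{\theta\tau_1}]<\infty\text{ for all }x\geq2\}\geq\lambda_0$.

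\begin{Thm}\label{thm:minexplicit}
\begin{enumerate}
\item Suppose $\inf_{x\geq1}v(x)/m(x)>0$. Then $\mu\in\cD_{\lambda_0}$ if and only if $\sum_x\mu(x)g_\theta(x)<\infty$ for every $\theta<\lambda_0$.
\item Suppose $\lambda_1>\lambda_0$, which is always so when $v(\infty)<\infty$. Then $\mu\in\cD_{\lambda_0}$ if and only if $x\mapsto\log\sum_{y\leq x}\mu(y)\bE_y[\e^{\lambda_0\tau_1}]$ is flat.
\end{enumerate}
\end{Thm}

Theorems \ref{thm:min} and \ref{thm:minexplicit} are proved in Section \ref{sec:min}.

\begin{Rem}
Consider constant birth rate $b$ and death rate $a>b$. For $\sqrt{b/a}<r<1$ and $\lambda=a+b-ar-b/r$ we have $g_\lambda(x)=r^{-x}$. Hence
\begin{align}
\mu\in\cD_\lambda\iff\bar\mu(x)^{1/x}\to r,\qquad\mu\in\cD_{\lambda_0}\iff\limsup_{x\to\infty}\bar\mu(x)^{1/x}\leq\sqrt{b/a}. \nonumber
\end{align}
This simplest case closes the two gaps described in the last section of \cite{P}.
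\end{Rem}

\begin{Rem}
There is a continuum of regimes between those of Corollary \ref{cor:regimes}. Take birth rates $bx^\alpha$ and death rates $ax^\alpha$, with $a>b$ and $0\leq\alpha\leq1$. By comparison with constant rates, the increments of $m$ and $v$ are of order $x^{-\alpha}$ and $x^{-2\alpha}$. Flatness therefore means that the oscillation of $L$ is
\begin{align}
\begin{cases}
o(x^{1-2\alpha})\ \text{ on }[x,x+x^{1-\alpha}] & (0\leq\alpha<1/2),\\
o(\log x)\ \text{ on }[x,x+\sqrt x\log x] & (\alpha=1/2),\\
o(1)\ \text{ on }[x,x+x^{\alpha}] & (1/2<\alpha\leq1).
\end{cases} \nonumber
\end{align}
\end{Rem}

\subsection*{Outline of the paper}

Section \ref{sec:passage} contains the estimates on passage times. Sections \ref{sec:nonmin}, \ref{sec:yaglom} and \ref{sec:min} deal in turn with the non-minimal distributions, the Yaglom limit and the minimal distribution. The Appendix carries Theorem \ref{thm:nonmin} over to diffusions.

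\section{Passage times and their cumulants}\label{sec:passage}

Positive constants $c,C$ may change from line to line. They may depend on the chain and on a compact range of $\theta$, but not on states or times. We write $f\asymp g$ for $cg\leq f\leq Cg$.

Let $T_1,T_2,\dots$ be independent, with $T_j$ distributed as $\tau_{j-1}$ under $\bP_j$. Under $\bP_x$ the time $\tau$ has the law of $T_1+\dots+T_x$, so $S_x(t)$ is non-decreasing in $x$. Before $\tau_{j-1}$, the chain started at $j$ spends at $j$ an exponential time with mean $b_j:=1/Q(j,j-1)$. During that time it starts excursions by a jump to $j+k$ at rate $Q(j,j+k)$. Hence $T_j$ is a subordinator evaluated at an independent exponential time of mean one. It is thus infinitely divisible, and for $\Re z<\lambda_0$
\begin{align}
\bE[\e^{zT_j}]=\frac1{1-\phi_j(z)},\qquad\phi_j(z):=b_jz+\int(\e^{zt}-1)\,n_j(dt), \label{phi}
\end{align}
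where $n_j:=b_j\sum_{k=1}^dQ(j,j+k)\,\bP[T_{j+1}+\dots+T_{j+k}\in\cdot\,]$. For any real $\theta$, the moment $\bE[\e^{\theta T_j}]$ is finite if and only if $\phi_j(\theta)<1$. We put $\ell_j:=-\log(1-\phi_j)$, so that $\Lambda_x=\ell_1+\dots+\ell_x$.

The first lemma says that no exponential tilt of $n_j$ is close to a lattice measure, on any scale. The inequality for angles in its proof is the one underlying the theorem of Kellogg and Stephens \cite{KS} on eigenvalues of non-negative matrices without long cycles.

\begin{Lem}\label{lem:nonlattice}
There is $c>0$, depending only on $d$, such that for $j\geq1$, $\theta<\lambda_0$ and $s>0$
\begin{align}
R(s):=\int(1-\cos st)\,\e^{\theta t}n_j(dt)\geq c\int(1\wedge s^2t^2)\,\e^{\theta t}n_j(dt). \label{NL}
\end{align}
\end{Lem}

\begin{proof}
Count in each $T_j$ only the time spent in $[1,N]$. The new variables vanish for $j>N$, satisfy \eqref{phi} for $j\leq N$, and increase to the original ones as $N\to\infty$. By dominated convergence it is enough to prove \eqref{NL} for them. Define $\psi_j$ by $\bE[\e^{(\theta-q)T_j}]/\bE[\e^{\theta T_j}]=1/(1+\psi_j(q))$. Then $\psi_j=0$ for $j>N$, and for $j\leq N$
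\begin{align}
\psi_j(q)=\frac{\phi_j(\theta)-\phi_j(\theta-q)}{1-\phi_j(\theta)}=\beta_jq+\sum_{k=1}^d\gamma_{j,k}\Big(1-\prod_{l=1}^k\frac1{1+\psi_{j+l}(q)}\Big) \label{rec}
\end{align}
with constants $\beta_j,\gamma_{j,k}\geq0$. In particular $\psi_j$ is a rational function.

Let $|\delta|<\delta_0:=\pi/(d+2)$. We claim that $\psi_j$ has no pole in the closed half-plane $\{\Re(\e^{-\ii\delta}q)\geq0\}$ and maps it into itself. By \eqref{rec} and downward induction on $j$, it suffices to show the following: if $k\leq d$ and $\Re(\e^{-\ii\delta}u_l)\geq\cos\delta$ for $1\leq l\leq k$, then $u_0:=(u_1\cdots u_k)^{-1}$ satisfies $\Re(\e^{-\ii\delta}u_0)\leq\cos\delta$. Suppose not. Then we may write $\e^{-\ii\delta}u_l=|u_l|\e^{\ii\alpha_l}$ with $|\alpha_l|<\pi/2$ for $0\leq l\leq k$. Since $u_0\cdots u_k=1$,
\begin{align}
\prod_{l=0}^k\cos\alpha_l>(\cos\delta)^{k+1},\qquad\sum_{l=0}^k\alpha_l\equiv-(k+1)\delta\pmod{2\pi}. \nonumber
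\end{align}
As $(k+1)|\delta|<\pi$, the second relation shows that the average of the $\alpha_l$ has modulus at least $|\delta|$. The concavity of $\log\cos$ now contradicts the first relation, and the claim follows.

Apply the claim at the points $q=\ii r\e^{\ii\delta}$, $r>0$. It shows that the harmonic function $\Re(\ii\psi_j(q)/q)$ is non-negative on the sector $|\arg q-\pi/2|<\delta_0$. Its value at $\ii s$ is $R(s)/(s(1-\phi_j(\theta)))$. By Harnack's inequality and scaling, $R(s')\leq CR(s)$ for $s\leq s'\leq2s$, where $C$ depends only on $d$. Averaging over $s'$ gives \eqref{NL}, because $s^{-1}\int_s^{2s}(1-\cos s't)\,ds'\geq c(1\wedge s^2t^2)$.
\end{proof}

\begin{Prop}\label{prop:comp}
Let $J\subset(-\infty,\lambda_0)$ be compact. Uniformly in $j\geq1$, $\theta\in J$ and $s\in\bR$,
\begin{gather}
\ell_j'(\theta)\asymp\ell_j'(0)\leq C,\qquad\ell_j''(\theta)\asymp\ell_j''(0)\leq C\ell_j'(0), \label{compj}\\
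\ell_j(\theta)-\Re\ell_j(\theta+\ii s)\geq c(1\wedge s^2)\,\ell_j''(0). \label{charj}
\end{gather}
\end{Prop}

\begin{proof}
We drop the index $j$ and may take for $J$ an interval containing $0$. The function $\phi$ is convex and increasing, $\phi(0)=0$, and $\phi<1$ on $[0,\lambda_0)$. Hence $\phi'(0)\leq1/\lambda_0$ and $|\phi(\theta)|\leq|\theta|/\lambda_0$. On $J$ we obtain
\begin{align}
1-\phi\asymp1,\qquad\ell'\asymp\phi',\qquad\ell''\asymp\phi''+(\phi')^2. \nonumber
\end{align}
If $n=0$, this gives \eqref{compj}. Otherwise put $A(\theta):=\int(1\wedge t^2)\e^{\theta t}n(dt)$ and $M:=A'/A$. Then $M$ and $M'$ are the mean and the variance of the probability measure $A(\theta)^{-1}(1\wedge t^2)\e^{\theta t}n(dt)$. Suppose $M=M(\theta)\geq2\pi$ and take $s=2\pi/M$. For all $t\geq0$,
\begin{align}
1-\cos st\leq\tfrac12s^2(t-M)^2(1\wedge t^2),\qquad1\wedge s^2t^2\geq1\{t\geq M/2\}. \nonumber
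\end{align}
So \eqref{NL} and Chebyshev's inequality give $2\pi^2M'/M^2\geq c(1-4M'/M^2)$. Thus $M'\geq cM^2$ wherever $M\geq2\pi$. Since $M$ is non-decreasing and finite on $(-\infty,\lambda_0)$, it follows that
\begin{align}
M(\theta)\leq2\pi\vee\frac{C}{\lambda_0-\theta}. \nonumber
\end{align}
Therefore $A(\theta)\asymp A(0)$ on compact sets. From $A(\theta)\leq\phi''(\theta)\leq C_\eps A(\theta+\eps)$ we get $\phi''\asymp A(0)$ on $J$. As $A\leq\phi'$, we also get $\phi''\leq C\phi'$, whence $\phi'\asymp\phi'(0)$. This proves \eqref{compj}.

Let $s>0$ and $\sigma:=1\wedge s$. Write $1-\phi(\theta+\ii s)=1-\phi(\theta)+R-\ii I$, where $R=R(s)$ and $I=bs+\int\sin(st)\e^{\theta t}n(dt)$. By \eqref{NL}, $R\geq c\sigma^2A(\theta)\geq c\sigma^2\phi''(\theta)$. Integrating the elementary inequality
\begin{align}
\sigma t\leq2\sin st+3(1\wedge s^2t^2)+\sigma^2t^2\quad(t\geq0) \nonumber
\end{align}
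gives $\sigma\phi'(\theta)\leq2I+CR$. Since $\phi'(\theta)\leq C$, this implies $\sigma^2\phi'(\theta)^2\leq C(R+I^2)$. Hence $R+I^2\geq c\sigma^2\ell''(0)$. The left side of \eqref{charj} is at least $\frac12\log(1+c(R+I^2))$, and $\ell''(0)\leq C$, so \eqref{charj} follows.
\end{proof}

We sum over $j$. For $0\leq x\leq y$, and locally uniformly in $\theta<\lambda_0$,
\begin{align}
\begin{aligned}
m_\theta(y)-m_\theta(x)&\asymp m(y)-m(x),\\
v_\theta(y)-v_\theta(x)&\asymp v(y)-v(x)\leq C(m(y)-m(x)).
\end{aligned} \label{comp}
\end{align}
Integration in $\theta$ gives $m_{\theta'}(x)-m_\theta(x)\asymp(\theta'-\theta)v(x)$ for $\theta<\theta'$, and $|\Lambda_y(\theta)-\Lambda_x(\theta)|\leq C(m(y)-m(x))$. We use these facts without further comment. Since $n_1$ is finite, $|1-\phi_1(\theta+\ii s)|\geq c(1+|s|)$, and therefore
\begin{align}
|\e^{\Lambda_x(\theta+\ii s)-\Lambda_x(\theta)}|\leq\frac{C}{1+|s|}\,\e^{-c(1\wedge s^2)v(x)}\quad(x\geq1,\ s\in\bR). \label{char}
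\end{align}
The increments $\bE[T_j]$ of $m$ are bounded. They tend to $0$ if $v(\infty)<\infty$, because
\begin{align}
\mathrm{Var}(T_j)=\phi_j''(0)+\phi_j'(0)^2\geq\bE[T_j]^2\geq b_j\bE[T_j]. \label{var}
\end{align}

The next lemma is an estimate of the type of Bahadur and Ranga Rao \cite{BR}. When $v(\infty)=\infty$, it applies to $\tau$ under $\bP_x$, with $\kappa=\lambda_0$ and $V_x=v(x)$.

\begin{Lem}\label{lem:LD}
Let $Z_x$ $(x\geq1)$ be non-negative infinitely divisible variables with $K_x(z):=\log\bE[\e^{zZ_x}]$ finite for $\Re z<\kappa$. Let $0<V_x\uparrow\infty$. Suppose that, locally uniformly in $\theta\in(0,\kappa)$, we have $K_x''(\theta)\asymp V_x$ and \eqref{char} holds for $K_x$ and $V_x$. Let $J\subset(0,\kappa)$ be a compact interval.
\begin{enumerate}
\item The quantity $\theta\sqrt{2\pi K_x''(\theta)}\,\e^{\theta t-K_x(\theta)}\,\bP[Z_x>t]$ is bounded in $x\geq1$, $\theta\in J$ and $t\in\bR$. For each $A$, it tends to $1$ as $x\to\infty$, uniformly in $\theta\in J$ and $|t-K_x'(\theta)|\leq A$.
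\item Let $[\lambda-\eps,\lambda+\eps]\subset J$, $t\notin(K_x'(\lambda-\eps),K_x'(\lambda+\eps))$ and $\Delta:=|t-K_x'(\lambda)|$. Then, with $c$ independent of $\eps$,
\begin{align}
\Delta\geq c\eps V_x\quad\text{and}\quad\bP[Z_x>t]\leq\e^{K_x(\lambda)-\lambda t-c\eps\Delta}. \nonumber
\end{align}
\end{enumerate}
\end{Lem}

\begin{proof}
The Fourier transform of $t\mapsto\e^{\theta t}\bP[Z_x>t]$ is $\e^{K_x(\theta+\ii s)}/(\theta+\ii s)$, which is integrable. By inversion the quantity in (i) equals
\begin{align}
\frac1{\sqrt{2\pi}}\int_\bR\frac{\theta}{\theta+\ii s}\,\e^{K_x(\theta+\ii s)-K_x(\theta)-\ii st}\,du,\qquad s=\frac u{\sqrt{K_x''(\theta)}}. \nonumber
\end{align}
The range $|s|>1$ contributes $O(\sqrt{V_x}\e^{-cV_x})$. On $|s|\leq1$ the integrand is at most $C\e^{-cu^2}$ in modulus. The L\'evy--Khintchine formula gives $|K_x'''(\theta+\ii s)|\leq C_\eta K_x''(\theta+\eta)\leq CV_x$ for a small $\eta>0$. So the exponent is $-u^2/2+O((|u|^3+A|u|)/\sqrt{V_x})$ when $|t-K_x'(\theta)|\leq A$, and (i) follows.

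For (ii), let $t\geq K_x'(\lambda+\eps)$. Then $\Delta\asymp t-K_x'(\lambda+\eps)+\eps V_x$. Markov's inequality with exponent $\lambda+\eps$ gives
\begin{align}
\log\bP[Z_x>t]\leq K_x(\lambda)-\lambda t-\int_\lambda^{\lambda+\eps}(t-K_x'(\theta))\,d\theta. \nonumber
\end{align}
The integrand is non-negative, and is at least $c\Delta$ on $[\lambda,\lambda+\eps/2]$. If $t\leq K_x'(\lambda-\eps)$, use the exponent $\lambda-\eps>0$ in the same way.
\end{proof}

Bounded variance leads to a limit law instead.

\begin{Lem}\label{lem:Y}
Suppose $v(\infty)<\infty$, and let $Y_x$ have the law of $\tau-m(x)$ under $\bP_x$. Then $Y_x$ converges in law to a variable $Y$ with a density. Moreover $\sup_x\bE[\e^{\theta Y_x}]<\infty$ for $\theta<\lambda_0$, and $\bE[\e^{zY_x}]\to\bE[\e^{zY}]\neq0$ for $\Re z<\lambda_0$.
\end{Lem}

\begin{proof}
For $x\leq y$, infinite divisibility and \eqref{comp} give $|\Lambda_y''(z)-\Lambda_x''(z)|\leq C(v(y)-v(x))$. Hence $\Lambda_x(z)-zm(x)$ converges locally uniformly on $\Re z<\lambda_0$. The characteristic function of the limit law is square integrable by \eqref{char}.
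\end{proof}

\section{Proof of Theorem \ref{thm:nonmin}}\label{sec:nonmin}

Let $\cL_\lambda$ be the class of measurable, eventually positive functions $G$ such that $G(t+s)/G(t)\to\e^{-\lambda s}$ as $t\to\infty$, for all $s$. For such $G$ and $U(t):=\log G(t)+\lambda t$, Potter's bound \cite[Theorem 1.5.6]{BGT} states that
\begin{align}
U(t')-U(t)=o(1+|t'-t|)\quad(t,t'\to\infty). \label{potter}
\end{align}
We begin with the analogue for chains of Yamato's reduction \cite[Theorem 1.1]{Y2}.

\begin{Prop}\label{prop:red}
Let $0<\lambda\leq\lambda_0$. Initial distributions $\rho_n$ converge to $\nu_\lambda$ if and only if $S_{\rho_n}(s)\to\e^{-\lambda s}$ for all $s\geq0$. In particular, $\mu\in\cD_\lambda$ if and only if $S_\mu\in\cL_\lambda$.
\end{Prop}

\begin{proof}
Pointwise convergence to $\nu_\lambda$ implies convergence in total variation, which gives necessity. Conversely, let $\rho$ be a pointwise limit of a subsequence. For $q>0$ we have $g_{-q}(x)\leq\e^{-cm(x)}\to0$. Hence $\sum_x\rho(x)g_{-q}(x)=\lambda/(\lambda+q)$, that is,
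\begin{align}
\sum_x(\rho(x)-\nu_\lambda(x))\,g_{-q}(x)=0\quad(q>0). \nonumber
\end{align}
If $y$ were the least state with $\rho(y)\neq\nu_\lambda(y)$, dividing by $g_{-q}(y)$ and letting $q\to\infty$ would give a contradiction. The last assertion follows from the Markov property.
\end{proof}

Define
\begin{align}
x_\theta(t):=\min\{x\mid m_\theta(x)\geq t\}\quad(t>0). \nonumber
\end{align}
It is non-increasing in $\theta$, and $m_\theta(x_\theta(t))=t+O(1)$. In the rest of this section we fix $\lambda\in(0,\lambda_0)$ and write
\begin{align}
L:=\log(\bar\mu g_\lambda),\quad a:=x_\lambda(t),\quad\Delta(x):=|m_\lambda(x)-t|,\quad I_t^\eps:=[x_{\lambda+\eps}(t),x_{\lambda-\eps}(t)), \nonumber
\end{align}
where $0<\eps<\lambda\wedge(\lambda_0-\lambda)$. By \eqref{comp},
\begin{align}
|m(x)-m(a)|+|v(x)-v(a)|\leq C(\Delta(x)+1). \label{dist}
\end{align}
The following lemma locates the starting points of the paths that survive to time $t$.

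\begin{Lem}\label{lem:loc}
Suppose $v(\infty)=\infty$. Let real numbers $u_t$ and sets of states $B_t$ satisfy
\begin{align}
L(x)\leq u_t+o(1)(\Delta(x)+v(a))\quad\text{as $t\to\infty$, uniformly in }x\in B_t. \label{hyp}
\end{align}
Then for every $\eps$ there is $c_\eps>0$ such that, for large $t$,
\begin{align}
\sum_{x\in B_t\setminus I_t^\eps}\mu(x)S_x(t)\leq\e^{u_t-\lambda t-c_\eps v(a)}. \nonumber
\end{align}
\end{Lem}

\begin{proof}
Let $x\in B_t\setminus I_t^\eps$. Lemma \ref{lem:LD} (ii) gives $S_x(t)\leq g_\lambda(x)\e^{-\lambda t-c\eps\Delta(x)}$ and $\Delta(x)\geq c\eps v(x)$. By \eqref{dist}, $v(a)\leq C_\eps\Delta(x)$ for large $t$, so $L(x)\leq u_t+o(1)\Delta(x)$. Split $B_t\setminus I_t^\eps$ into blocks according to the integer part $k$ of $m_\lambda(x)-t$. On a block $B$ the function $g_\lambda$ varies by a bounded factor, so
\begin{align}
\sum_{x\in B}\mu(x)g_\lambda(x)\leq C\sup_{x\in B}\bar\mu(x)g_\lambda(x). \label{block}
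\end{align}
The $k$-th block thus contributes at most $C\e^{u_t-\lambda t-c\eps|k|/2}$, and it is empty unless $|k|+1\geq v(a)/C_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonmin} when $v(\infty)=\infty$]
Suppose $L$ is flat. By \eqref{flat} and \eqref{dist}, condition \eqref{hyp} holds for all states with $u_t=L(a)$. (States below a fixed $x_0$ can be replaced by $x_0$ at a bounded cost, and $v(a)\to\infty$.) On the other hand, Lemma \ref{lem:LD} (i) gives
\begin{align}
S_\mu(t)\geq\bar\mu(a)S_a(t)\geq c\,v(a)^{-1/2}\e^{L(a)-\lambda t}. \nonumber
\end{align}
Lemma \ref{lem:loc} therefore shows that
\begin{align}
\bP_\mu[X_0\in I_t^\eps\mid\tau>t]\to1. \label{conc}
\end{align}
For $x\in I_t^\eps$ we have $t=m_\theta(x)$ with $|\theta-\lambda|\leq\eps$. By Lemma \ref{lem:LD} (i), $S_x(t+s)/S_x(t)=\e^{-\theta s}+o(1)$ uniformly in such $x$, for fixed $s\geq0$. Now
\begin{align}
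\frac{S_\mu(t+s)}{S_\mu(t)}=\bE_\mu\Big[\frac{S_{X_0}(t+s)}{S_{X_0}(t)}\ \Big|\ \tau>t\Big], \label{mix}
\end{align}
and $\eps$ is arbitrary. Hence $S_\mu\in\cL_\lambda$, and Proposition \ref{prop:red} applies.

Conversely, suppose $S_\mu\in\cL_\lambda$ and put $U(t):=\log S_\mu(t)+\lambda t$. We shall prove
\begin{align}
L(x)=U(m_\lambda(x))+o(v(x)), \label{LU}
\end{align}
which implies flatness by \eqref{potter} and \eqref{comp}. The inequality $\bar\mu(x)S_x\leq S_\mu$ at time $m_\lambda(x)$ and Lemma \ref{lem:LD} (i) give
\begin{align}
L(x)\leq U(m_\lambda(x))+\log(1+v(x))+C. \nonumber
\end{align}
This is the upper bound in \eqref{LU}. Together with \eqref{potter} and \eqref{dist}, it also gives \eqref{hyp} for all states with $u_t=U(t)$. So \eqref{conc} holds again.

Take a large $x$ and $t=m_{\lambda+\eps}(x)$, so that $I_t^\eps$ begins at $x$. For $y\in I_t^\eps$,
\begin{align}
m_{\lambda-\eps}(y)-m_{\lambda-\eps}(x)\leq t-m_{\lambda-\eps}(x)\leq C\eps v(x), \nonumber
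\end{align}
with $C$ independent of small $\eps$. Hence $S_y(t)\leq g_\lambda(y)\e^{-\lambda t}\leq g_\lambda(x)\e^{C\eps v(x)-\lambda t}$. By \eqref{conc}, $U(t)\leq L(x)+C\eps v(x)+\log2$. Since $U(t)=U(m_\lambda(x))+o(v(x))$ and $\eps$ is arbitrary, the lower bound in \eqref{LU} follows.
\end{proof}

For bounded variance we have an inverse problem for regular variation. As is usual for such problems (compare \cite{JMRS}), it is decided by the absence of zeros of a Fourier transform.

\begin{proof}[Proof of Theorem \ref{thm:nonmin} when $v(\infty)<\infty$]
Put $F(t):=\bP_\mu[m(X_0)\geq t]$. By Lemma \ref{lem:Y},
\begin{align}
L(x)=\log F(m(x))+\lambda m(x)+\log\bE[\e^{\lambda Y}]+o(1). \nonumber
\end{align}
The gaps in the range of $m$ tend to $0$. By \eqref{potter}, $L$ is thus flat if and only if $F\in\cL_\lambda$. Let $G$ be one of $F$ and $S_\mu$, and suppose $G\in\cL_\lambda$. It suffices to prove $S_\mu\sim\bE[\e^{\lambda Y}]F$.

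Chebyshev's inequality gives $F(t)\leq2S_\mu(t-A)$ for some $A$, so $F\leq CG$ in both cases. Let $\rho_t$ be the law of $m(X_0)-t$ divided by $G(t)$. Fix $0<\eps<\lambda$ with $\lambda+2\eps<\lambda_0$. By \eqref{potter} and Lemma \ref{lem:Y},
\begin{align}
\rho_t[r,\infty)\leq C\frac{G(t+r)}{G(t)}\leq C\e^{-\lambda r+\eps|r|},\qquad\bP[Y_x>r]\leq C\e^{-(\lambda+2\eps)r}\qquad(r\in\bR). \nonumber
\end{align}
Any sequence $t\to\infty$ has a subsequence along which $\rho_t$ converges vaguely to some $\rho$, and $w(r):=\e^{\lambda r}\rho(r,\infty)$ is bounded. The distribution functions of $Y_x$ converge uniformly to that of $Y$. With the two bounds above, this gives along the subsequence
\begin{align}
\frac{S_\mu(t+s)}{G(t)}\to\int\bP[Y>s-r]\,\rho(dr)=\e^{-\lambda s}\,\bE[\e^{\lambda Y}w(s-Y)]\quad(s\in\bR). \nonumber
\end{align}
If $G=F$, then $w=1$ and we are done. If $G=S_\mu$, then $\bE[\e^{\lambda Y}w(s-Y)]=1$ for all $s$. The measure $\e^{\lambda y}\bP[Y\in dy]$ has an integrable density whose Fourier transform has no zero. By Wiener's theorem, the translates of this density span a dense subspace of $L^1$. Hence $w=1/\bE[\e^{\lambda Y}]$, and $F(t)/S_\mu(t)\to1/\bE[\e^{\lambda Y}]$.
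\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
Part (ii) has just been shown. A flat function is always $o(m)$, and the converse holds if $v\geq cm$. Since $\log g_\lambda\asymp m$, we get (i). Bounded rates give $v\geq cm$ by \eqref{var}.
\end{proof}

\section{Yaglom limit for the non-entrance boundary case}\label{sec:yaglom}

The Markov property gives $S_\mu(t+s)\geq S_\mu(t)S_1(s)$. In particular $\log S_1$ is superadditive, so $t^{-1}\log S_1(t)$ converges, necessarily to $-\lambda_0$. Thus for each $\eta>0$ there is $c_\eta>0$ such that, for all $\mu$,
\begin{align}
S_\mu(t+s)\geq c_\eta\e^{-(\lambda_0+\eta)s}S_\mu(t)\quad(s,t\geq0). \label{lower}
\end{align}
The key to Theorem \ref{thm:yaglom} is a bound in the opposite direction.

\begin{Lem}\label{lem:max}
For each $\theta\in(0,\lambda_0)$ there is $C_\theta$ such that
\begin{align}
S_x(t+s)\leq C_\theta\e^{-\theta s}S_x(t)\quad(x\geq1,\ t\geq m_\theta(x),\ s\geq0). \nonumber
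\end{align}
\end{Lem}

\begin{proof}
Let $A:=\sup_y(m_\theta(y+d)-m_\theta(y))<\infty$. We first check that
\begin{align}
S_y(r+s)\leq C\e^{-\theta s}S_y(r)\quad(y\geq1,\ m_\theta(y)-A\leq r\leq m_\theta(y),\ s\geq0). \label{strip}
\end{align}
Consider a set of $y$ on which $v$ is bounded. There $r-m(y)$ and $\Lambda_y(\theta)-\theta r$ are bounded, so $S_y(r+s)\leq C\e^{-\theta s}$. Also $S_y(r)\geq c$, by Chebyshev's inequality for $T_2+\dots+T_y$ and because $T_1$ is unbounded. If $v(\infty)=\infty$, the remaining large $y$ are covered by Lemma \ref{lem:LD} (i).

Now start from $x$ and let
\begin{align}
\sigma:=\inf\{u\geq0\mid X_u=0\ \text{ or }\ t-u\leq m_\theta(X_u)\}\leq t. \nonumber
\end{align}
By \eqref{jumps}, either $X_\sigma=0$ or the pair $(y,r)=(X_\sigma,t-\sigma)$ is as in \eqref{strip}. The strong Markov property gives $S_x(t+s)=\bE_x[S_{X_\sigma}(t-\sigma+s),X_\sigma\neq0]$ for all $s\geq0$. Apply \eqref{strip} inside the expectation and use the same identity with $s=0$.
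\end{proof}

To remove the constant $C_\theta$, we split off from $\tau$ an independent summand whose exponential moments extend beyond $\lambda_0$.

\begin{proof}[Proof of Theorem \ref{thm:yaglom} when $v(\infty)=\infty$]
By Proposition \ref{prop:red}, we must show $S_{x_n}(t_n+s)/S_{x_n}(t_n)\to\e^{-\lambda_0s}$ for fixed $s>0$.

Let $N_y$ be the L\'evy measure of $T_1+\dots+T_y$; by \eqref{phi} there is no drift. For $A\geq1$, let $Z_y$ be the part of this sum that comes from the restriction of $N_y$ to $(0,A]$. By \eqref{comp},
\begin{align}
\int_{(A,\infty)}t^2N_y(dt)\leq\e^{-\lambda_0A/2}v_{\lambda_0/2}(y)\leq C\e^{-\lambda_0A/2}v(y), \nonumber
\end{align}
and $1-\cos ut\leq2(1\wedge u^2)t^2$ for $t>A$. We can therefore fix $A$ so large that $\mathrm{Var}(Z_y)\geq v(y)/2$ and that \eqref{char} holds for $Z_y$ at $\theta=0$, for all $y$. A tilt by $\theta>0$ multiplies the L\'evy measure of $Z_y$ by a factor between $1$ and $\e^{\theta A}$. So Lemma \ref{lem:LD} applies to $Z_y$ with $\kappa=\infty$ and $V_y=v(y)$.

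Fix a small $\eps>0$ and a large $y$. Let $E$ be the event that $X$ visits $y$. Outside $E$ the chain stays below $y$. The set $\{1,\dots,y-1\}$ is a proper subset of a finite irreducible set, so by the Perron--Frobenius theorem its decay rate exceeds $\lambda_0$. With \eqref{lower} this gives
\begin{align}
\bP_{x_n}[\tau>t_n,E^c]=o(S_{x_n}(t_n)). \label{notE}
\end{align}
By the strong Markov property at $\tau_y$, there is a subprobability measure $\beta_n$ with
\begin{align}
\bP_{x_n}[\tau>t_n+r,E]=\int G(u+r)\,\beta_n(du)\quad(r\in\bR),\qquad G(u):=\bP[Z_y>u]. \label{conv}
\end{align}
Write $K=K_y$, $V=v(y)$ and $u_0=K'(\lambda_0)$. The constants below depend neither on $y$ nor on $n$. By \eqref{lower} and Lemma \ref{lem:max}, for small $\eta>0$, large $n$ and all integers $k$,
\begin{align}
S_{x_n}(t_n-k)\leq C_\eta\e^{\lambda_0k+\eta|k|}S_{x_n}(t_n). \nonumber
\end{align}
Take $r=-k$ in \eqref{conv} and bound $G(u_0+1)$ from below by Lemma \ref{lem:LD} (i). This gives
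\begin{align}
\beta_n[u_0+k,u_0+k+1)\leq C_\eta\sqrt V\,\e^{-K(\lambda_0)+\lambda_0(u_0+k)+\eta|k|}S_{x_n}(t_n). \nonumber
\end{align}
Let $I:=(K'(\lambda_0-\eps),K'(\lambda_0+\eps))$. Apply Lemma \ref{lem:LD} (ii) with $\lambda=\lambda_0$, and choose $\eta=c\eps/2$ with the constant $c$ found there. We obtain
\begin{align}
\int_{I^c}G\,d\beta_n\leq C_\eps\sqrt V\sum_{|k|+1\geq c\eps V}\e^{-c\eps|k|/2}\,S_{x_n}(t_n)\leq\eps S_{x_n}(t_n), \nonumber
\end{align}
provided $y$ is large. For $u\in I$ and large $y$, Lemma \ref{lem:LD} (i) gives $|G(u+s)/G(u)-\e^{-\lambda_0s}|\leq(s+1)\eps$. Combining these bounds with \eqref{notE} and \eqref{conv}, we get
\begin{align}
\limsup_{n\to\infty}\Big|\frac{S_{x_n}(t_n+s)}{S_{x_n}(t_n)}-\e^{-\lambda_0s}\Big|\leq(s+2)\eps, \nonumber
\end{align}
and $\eps$ is arbitrary.
\end{proof}

Bounded variance forces a gap between $\lambda_0$ and $\lambda_1$.

\begin{Lem}\label{lem:gap}
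\begin{enumerate}
\item If $v(\infty)<\infty$, then $\lambda_1>\lambda_0$.
\item If $\lambda_1>\lambda_0$, then $f(t):=\e^{\lambda_0t}S_1(t)$ has a limit $c_*\in(0,\infty)$ as $t\to\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\kappa_j:=\sup\{\theta\mid\bE[\e^{\theta T_j}]<\infty\}$. Then $\kappa_1=\lambda_0$ and $\inf_{j\geq2}\kappa_j=\lambda_1$.

(i) We use the John--Nirenberg argument. Fix $k$ and put $\eps^2:=v(\infty)-v(k)$. Under $\bP_y$ with $y>k$, the process
\begin{align}
M_t:=m(X_{t\wedge\tau_k})-m(y)+t\wedge\tau_k \nonumber
\end{align}
is the martingale closed by $\tau_k-\bE_y[\tau_k]$. Its variance is at most $\eps^2$, and by \eqref{jumps} and \eqref{var} its jumps are at most $d\eps$ in size. Doob's inequality gives $\bP_y[\sup|M|\geq2\eps]\leq1/4$ for all $y>k$. By the strong Markov property, $\bP_y[\sup|M|>n(d+2)\eps]\leq4^{-n}$. Hence $\kappa_j\geq1/((d+2)\eps)$ for $j>k$, and so $\kappa_j\to\infty$.

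Now let $k$ be the largest index with $\kappa_k=\lambda_0$. Then $\phi_k$ is finite near $\lambda_0$, which forces $\phi_k(\lambda_0)=1$ and $\bE[\e^{\lambda_0T_k}]=\infty$. If $k>1$, irreducibility provides a jump from some $j<k$ into $[k,\infty)$. Then $\phi_j(\theta)\to\infty$ as $\theta\uparrow\lambda_0$, contrary to $\phi_j(\theta)<1$. So $k=1$ and $\lambda_1>\lambda_0$.

(ii) As above, $\phi_1(\lambda_0)=1$. With $Q(1):=-Q(1,1)$, this reads
\begin{align}
\sum_{y\geq2}Q(1,y)\,\bE_y[\e^{\lambda_0\tau_1}]=Q(1)-\lambda_0. \nonumber
\end{align}
Let $\Phi$ be the defective law of the first return time to $1$. The identity shows that $\lambda_0<Q(1)$ and that $\e^{\lambda_0t}\Phi(dt)$ is a probability measure, which has a density. The time $\zeta$ of the first return or absorption has an exponential moment of some order larger than $\lambda_0$. The key renewal theorem \cite[Chapter XI]{F}, applied to $S_1=\bP_1[\zeta>\cdot\,]+\Phi*S_1$ multiplied by $\e^{\lambda_0t}$, gives the claim.
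\end{proof}

Suppose $\lambda_1>\lambda_0$. Lemma \ref{lem:nonlattice} and Proposition \ref{prop:comp} did not use irreducibility, so they hold for $j\geq2$ with $\lambda_1$ in place of $\lambda_0$. Put $\xi_x:=T_2+\dots+T_x$ and $h(x):=\bE[\e^{\lambda_0\xi_x}]=\bE_x[\e^{\lambda_0\tau_1}]$. Let $\tilde\xi_x$ have the law $h(x)^{-1}\e^{\lambda_0r}\bP[\xi_x\in dr]$, and let $\tilde m(x)$ be its mean. For $1\leq x\leq y$, fixed $\theta<\lambda_0$ and $0\leq u\leq\lambda_0$, we obtain
\begin{align}
\begin{gathered}
\tilde m(y)-\tilde m(x)\asymp m(y)-m(x),\qquad|\tilde m(x)-m_\theta(x)|\leq Cv(x),\\
\mathrm{Var}(\tilde\xi_x)\leq Cv(x),\qquad\log\bE[\e^{u(\tilde m(x)-\tilde\xi_x)}]\leq Cu^2v(x).
\end{gathered} \label{tilt}
\end{align}
Moreover $f(t)\leq C(1\wedge\e^{\lambda_0t})$ on $\bR$, $f\geq c$ on $[0,\infty)$, and
\begin{align}
\e^{\lambda_0t}S_x(t)=h(x)\,\bE[f(t-\tilde\xi_x)]. \label{rep}
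\end{align}

\begin{proof}[Proof of Theorem \ref{thm:yaglom} when $v(\infty)<\infty$]
By Lemma \ref{lem:gap} and \eqref{tilt}, $t_n-\tilde\xi_{x_n}\to\infty$ in probability. So \eqref{rep} gives $S_{x_n}(t_n+s)\sim c_*h(x_n)\e^{-\lambda_0(t_n+s)}$ for each $s$, and Proposition \ref{prop:red} applies.
\end{proof}

\begin{Prop}\label{prop:counter}
There is a downward skip-free chain with unbounded upward jumps which satisfies all the other assumptions, including \eqref{standing}, and has no Yaglom limit from the state $1$.
\end{Prop}

\begin{proof}
Let the only transitions be $Q(x,x-1)=x$ and $Q(1,n_k)=p_k:=\eps2^{-k}n_k^{-1/2}$, where $2\leq n_1<n_2<\cdots$. Formula \eqref{phi} remains valid, and $\bE[\e^{\theta\xi_n}]\asymp n^\theta$ for $0\leq\theta\leq1$. Fix $\eps$ so small that $\phi_1(1/2)<1$ whatever the $n_k$ are. Then \eqref{standing} holds.

The chain which keeps only the upward jumps to $n_1,\dots,n_{k-1}$ has an exponential moment of $\tau$ of some order larger than $1/2$. We can thus choose $n_k$ so large that this chain, started at $1$, survives to time $\log n_k-k$ with probability at most $p_k$. The full chain spends mean time $1$ at the state $1$, so it uses another upward jump with probability at most $2p_k$. Hence $S_1(\log n_k-k)\leq3p_k$. On the other hand $S_1(\log n_k)\geq cp_k$, since $\bP[\xi_n>\log n]\geq c$. So $S_1$ belongs to no class $\cL_\lambda$ with $\lambda>0$, and there is no Yaglom limit.
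\end{proof}

\section{Attraction to the minimal quasi-stationary distribution}\label{sec:min}

We pass through the condition
\begin{align}
\lim_{t\to\infty}\bP_\mu[X_0\geq x_\theta(t)\mid\tau>t]=0\quad\text{for every }\theta\in(0,\lambda_0). \label{Pcond}
\end{align}

\begin{Lem}\label{lem:suff}
If \eqref{M} holds for every $\theta\in(0,\lambda_0)$, then \eqref{Pcond} holds. If \eqref{Pcond} holds, then $\mu\in\cD_{\lambda_0}$.
\end{Lem}

\begin{proof}
Fix $\theta$ and put $D(t):=\e^{\theta t}\sum_{y<x_\theta(t)}\mu(y)S_y(t)$. Then \eqref{M} reads $\bar\mu(x)g_\theta(x)=o(D(m_\theta(x)))$. Fix $r>0$ and let $t\leq t'\leq t+r$. By Lemma \ref{lem:max}, the states below $a:=x_\theta(t)$ contribute at most $C_\theta D(t)$ to $D(t')$. If any other state contributes, then $m_\theta(a)\in[t,t+r]$, and by Markov's inequality these states give at most $C_r\bar\mu(a)g_\theta(a)$. Thus
\begin{align}
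\sup_{[t,t+r]}D\leq C_\theta D(t)+o(1)\sup_{[t,t+r]}D, \nonumber
\end{align}
and the supremum is at most $2C_\theta D(t)$ for large $t$. Given $\eta>0$, choose $r$ with $\e^{\eta r}\geq2C_\theta$ and iterate. For large $t$ we get $D(t+s)\leq2C_\theta\e^{\eta s}D(t)$ for all $s\geq0$. Hence
\begin{align}
\bar\mu(x)g_\theta(x)\leq o(1)\,D(t)\,\e^{\eta(m_\theta(x)-t)}\quad\text{uniformly in }x\geq a. \nonumber
\end{align}
Note that $\e^{-\theta t}D(t)\leq S_\mu(t)$. If $v(\infty)<\infty$, then $g_\theta(a)\asymp\e^{\theta t}$, so $\bar\mu(a)=o(S_\mu(t))$, which gives \eqref{Pcond}. If $v(\infty)=\infty$, apply Lemma \ref{lem:loc} with $\lambda=\theta$, $B_t=[a,\infty)$ and $u_t=\log D(t)$. It gives the limit in \eqref{Pcond} at $\theta-\eps$ for every small $\eps$, and $\theta$ is arbitrary.

Now assume \eqref{Pcond}. For fixed $\theta$ and $A>0$, by \eqref{lower},
\begin{align}
\bP_\mu[X_0\geq x_\theta(t-A),\ \tau>t]=o(S_\mu(t-A))=o(S_\mu(t)). \nonumber
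\end{align}
Given $s,\eps>0$, there are $\theta<\lambda_0$ and $A$ such that $|S_x(t+s)/S_x(t)-\e^{-\lambda_0s}|\leq\eps$ whenever $t-m_\theta(x)\geq A$. Indeed, otherwise we could find a sequence contradicting Theorem \ref{thm:yaglom}. So \eqref{mix} gives $S_\mu\in\cL_{\lambda_0}$.
\end{proof}

For the case $\lambda_1>\lambda_0$ we need an elementary Tauberian lemma.

\begin{Lem}\label{lem:taub}
Let $r\geq0$ be a function on a measure space $(\Omega,\Pi)$ with $\Pi\neq0$, and suppose $M(t):=\Pi[r\leq t]$ is finite. Let $f_\omega(u)$ be jointly measurable, with $0\leq f_\omega(u)\leq C(1\wedge\e^{\lambda_0u})$ and $f_\omega(u)\to c_*>0$ as $u\to\infty$, uniformly in $\omega$. Put $\tilde S(t):=\int f_\omega(t-r(\omega))\,\Pi(d\omega)$. If one of $M$ and $\tilde S$ belongs to $\cL_0$, then $\tilde S\sim c_*M$.
\end{Lem}

\begin{proof}
For $\eps>0$ and every large integer $A$,
\begin{align}
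(c_*-\eps)M(t-A)\leq\tilde S(t)\leq{}&(c_*+\eps)M(t-A)+C\big(M(t+A)-M(t-A)\big) \nonumber\\
&+C\sum_{k\geq A}\e^{-\lambda_0k}M(t+k+1). \nonumber
\end{align}
With \eqref{potter}, this settles the case $M\in\cL_0$. If $\tilde S\in\cL_0$, the first inequality gives $\limsup c_*M/\tilde S\leq1$. Along a subsequence of any sequence $t\to\infty$, the function $M(t+\cdot)/\tilde S(t)$ then converges pointwise to a non-decreasing $M_\infty\leq1/c_*$. The second inequality gives
\begin{align}
1\leq(c_*+\eps)M_\infty(s-A)+C\big(M_\infty(s+A)-M_\infty(s-A)\big)+C\e^{-\lambda_0A}. \nonumber
\end{align}
Let $s\to-\infty$, then $A\to\infty$ and $\eps\to0$. We find $M_\infty(-\infty)\geq1/c_*$, so $M_\infty=1/c_*$.
\end{proof}

When $\lambda_1>\lambda_0$, formula \eqref{rep} shows that the lemma applies, with the kernel $f$, to
\begin{align}
\tilde S(t)=\e^{\lambda_0t}S_\mu(t),\qquad M(t)=\sum_x\mu(x)h(x)\bP[\tilde\xi_x\leq t]=\bE_\mu[\e^{\lambda_0\tau_1},\tau_1\leq t]. \label{Mdef}
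\end{align}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Sufficiency is Lemma \ref{lem:suff}. Suppose $S_\mu\in\cL_{\lambda_0}$ and fix $0<\theta<\theta'<\lambda_0$. We first show that
\begin{align}
\bar\mu(x)g_\theta(x)\e^{-\theta t}=o(S_\mu(t))\quad\text{for }t=m_\theta(x),\ x\to\infty. \label{Mweak}
\end{align}
Let $v(\infty)=\infty$ and $t'=m_{\theta'}(x)$. Lemma \ref{lem:LD} (i) and \eqref{potter} give
\begin{align}
c\,\bar\mu(x)v(x)^{-1/2}g_{\theta'}(x)\e^{-\theta't'}\leq S_\mu(t')\leq C\e^{-\theta'(t'-t)}S_\mu(t). \nonumber
\end{align}
By infinite divisibility $v_u\geq v$ for $u\geq0$, so
\begin{align}
\Lambda_x(\theta')-\Lambda_x(\theta)\geq(\theta'-\theta)m_\theta(x)+\tfrac12(\theta'-\theta)^2v(x). \label{taylor}
\end{align}
The left side of \eqref{Mweak} is therefore at most $C\sqrt{v(x)}\e^{-cv(x)}S_\mu(t)$.

Let $v(\infty)<\infty$. By Lemmas \ref{lem:gap} and \ref{lem:taub}, the function $M$ in \eqref{Mdef} belongs to $\cL_0$, and
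\begin{align}
\bP_\mu[\tau_1>u]=\int_{(u,\infty)}\e^{-\lambda_0r}dM(r)=o(\e^{-\lambda_0u}M(u))=o(S_\mu(u)). \nonumber
\end{align}
Chebyshev's inequality gives $\bar\mu(x)\leq2\bP_\mu[\tau_1>t-A]$ for some $A$, and $g_\theta(x)\e^{-\theta t}\leq1$ by convexity. So \eqref{Mweak} holds in this case too.

Now let $t$ be arbitrary. Split $[x_\theta(t),\infty)$ into blocks as in \eqref{block}. By \eqref{Mweak} and \eqref{potter},
\begin{align}
\sum_{x\geq x_\theta(t)}\mu(x)S_x(t)\leq\e^{-\theta t}\sum_{x\geq x_\theta(t)}\mu(x)g_\theta(x)\leq o(1)\sum_{k\geq0}\e^{\theta k}S_\mu(t+k)=o(S_\mu(t)). \nonumber
\end{align}
Hence the sum in \eqref{M} is asymptotic to $S_\mu(m_\theta(x))$, and \eqref{Mweak} becomes \eqref{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minexplicit}]
(i) Necessity follows from \eqref{potter}. For sufficiency, let $0<\theta<\theta'<\lambda_0$ and $a=x_\theta(t)$. We have $v(a)\geq2c_1t$, where $c_1>0$ does not depend on $\theta'$. Since $g_\theta/g_{\theta'}$ is non-increasing, \eqref{taylor} gives
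\begin{align}
\sum_{x\geq a}\mu(x)S_x(t)\leq\e^{-\theta t}\frac{g_\theta(a)}{g_{\theta'}(a)}\sum_x\mu(x)g_{\theta'}(x)\leq C\e^{-(\theta'+c_1(\theta'-\theta)^2)t}. \nonumber
\end{align}
For $\theta'$ close to $\lambda_0$ the rate exceeds $\lambda_0$. By \eqref{lower} we obtain \eqref{Pcond}, and Lemma \ref{lem:suff} applies.

(ii) That $v(\infty)<\infty$ implies $\lambda_1>\lambda_0$ is Lemma \ref{lem:gap} (i). Put $H(x):=\sum_{y\leq x}\mu(y)h(y)$.

Suppose first $v(\infty)<\infty$. By \eqref{tilt} and \eqref{rep}, Lemma \ref{lem:taub} also applies with $\Pi\{x\}=\mu(x)h(x)$, $r=\tilde m$ and $f_x(u)=\bE[f(u+\tilde m(x)-\tilde\xi_x)]$. So $\mu\in\cD_{\lambda_0}$ if and only if $t\mapsto\Pi[\tilde m\leq t]$ belongs to $\cL_0$. The increments of $\tilde m$ are comparable to those of $m$ and tend to $0$, so this is the flatness of $\log H$.

Suppose now $v(\infty)=\infty$. By \eqref{tilt} there is $A$ such that
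\begin{align}
\bP\big[\tilde\xi_y\leq\tilde m(x)+A\sqrt{v(x)}\big]\geq1/2\quad(1\leq y\leq x). \label{cheb}
\end{align}
Let $\mu\in\cD_{\lambda_0}$. Then the function $M$ in \eqref{Mdef} belongs to $\cL_0$. Put $U:=\log M$. From \eqref{cheb} and \eqref{potter} we get $\log H(x)\leq U(\tilde m(x))+o(v(x))$. For the reverse bound take $t=\tilde m(x)-\eps v(x)$, with $\eps$ fixed and so small that $t\to\infty$ with $x$. For $y>x$ we have $\Delta:=\tilde m(y)-t\geq cv(y)$. By \eqref{tilt} and the bound just proved,
\begin{align}
\bP[\tilde\xi_y\leq t]\leq\e^{-c\Delta},\qquad H(y)\leq M(t)\e^{o(\Delta)}. \nonumber
\end{align}
Group these $y$ by the integer part of $\Delta$, which is at least $\eps v(x)-1$. We see that they contribute $o(M(t))$ to the sum in \eqref{Mdef}. So $M(t)\leq2H(x)$ for large $x$. Hence $\log H(x)=U(\tilde m(x))+o(v(x))$, and $\log H$ is flat.

Conversely, let $\log H$ be flat. We verify \eqref{M}, writing $t=m_\theta(x)$. Jensen's inequality gives $h(y)\geq h(x)\e^{\lambda_0(m(y)-m(x))}$ for $y\geq x$. Grouping by the integer part of $m(y)-m(x)$ and using flatness, we get $\bar\mu(x)h(x)\leq H(x)\e^{o(v(x))}$. Inequality \eqref{taylor} for $\xi_x$, with $\theta'=\lambda_0$, gives $g_\theta(x)\e^{-\theta t}\leq Ch(x)\e^{-\lambda_0t-cv(x)}$. So the left side of \eqref{M} is at most
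\begin{align}
H(x)\,\e^{-\lambda_0t-cv(x)+o(v(x))}. \nonumber
\end{align}
Let $x'$ be the largest state below $x$ with $\tilde m(x')+A\sqrt{v(x')}\leq t$. Then $x'\to\infty$, and $m(x)-m(x')=O(v(x))$ by \eqref{tilt}. By \eqref{rep}, \eqref{cheb} and flatness, the sum in \eqref{M} is at least $cH(x')\e^{-\lambda_0t}=H(x)\e^{-\lambda_0t+o(v(x))}$. This proves \eqref{M}.
\end{proof}

\appendix
\section{One-dimensional diffusions}

Let $X$ now be a regular diffusion on $(0,\infty)$ in natural scale, with speed measure $\mathsf m$ and no killing, absorbed at the accessible boundary $0$. Suppose that $\infty$ is natural and that the bottom $\lambda_0$ of the Dirichlet spectrum is positive. The quasi-stationary distributions again form a family $\nu_\lambda$, $0<\lambda\leq\lambda_0$, with $\bP_{\nu_\lambda}[\tau>t]=\e^{-\lambda t}$ (see \cite[Section 2.2]{Y2}). We define $\cD_\lambda$ by weak convergence and keep the rest of the notation.

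\begin{Thm}
Let $0<\lambda<\lambda_0$. A probability measure $\mu$ on $(0,\infty)$ belongs to $\cD_\lambda$ if and only if $\log(\bar\mu g_\lambda)$ is flat.
\end{Thm}

\begin{proof}
We recall some standard facts. Let $W^{(q)}(x,y)=0$ for $y\leq x$, and
\begin{align}
W^{(q)}(x,y)=y-x+q\int_x^yW^{(q)}(x,u)(y-u)\,\mathsf m(du)\quad(0\leq x<y). \nonumber
\end{align}
This is a power series in $q$ whose coefficients are non-negative and non-increasing in $x$. The Green operator of $(0,y)$ is of trace class, and its Fredholm determinant is $W^{(q)}(0,y)/y=\prod_k(1+q/\theta_k)$, where $\theta_k\geq\lambda_0$ are the Dirichlet eigenvalues. So $W^{(q)}(0,y)$ has exponential type zero in $q$. The Laplace transform of the transition density with respect to $\mathsf m$ is
\begin{align}
r_q(x,y)=g_{-q}(x)W^{(q)}(0,y)-W^{(q)}(x,y)\quad(\Re q>-\lambda_0). \label{res}
\end{align}

First, the law of $\tau$ determines the initial distribution. Let $\delta$ be a finite signed measure with $\int g_{-q}\,d\delta=0$ for $\Re q\geq0$. Then $\int r_q(x,y)\delta(dx)=-\int W^{(q)}(x,y)\delta(dx)$. The right side is entire of exponential type zero. The left side is bounded on $\Re q\geq0$, since $|r_q(x,y)|\leq x\wedge y$, and it tends to $0$ as $q\to+\infty$. By the Phragm\'en--Lindel\"of theorem both sides vanish. At $q=0$ we get $\int(y-x)^+\delta(dx)=0$ for all $y$, so $\delta=0$. Under this uniqueness property, \cite[Theorem 1.1]{Y2} states that $\mu\in\cD_\lambda$ if and only if $S_\mu\in\cL_\lambda$.

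Next, by Kent's theorem \cite{Kent}, hitting times of a diffusion are infinitely divisible with a completely monotone L\'evy density. Thus for $0\leq x<y$
\begin{align}
\Lambda_y(z)-\Lambda_x(z)=\beta z+\int\Big(\frac1{u-z}-\frac1u\Big)\varrho(du) \nonumber
\end{align}
with $\beta\geq0$ and a measure $\varrho$. It is carried by $[\lambda_0,\infty)$, because $g_\theta<\infty$ for $\theta<\lambda_0$. On this set, locally uniformly in $\theta<\lambda_0$,
\begin{align}
u-\theta\asymp u,\qquad\frac1{u-\theta}-\Re\frac1{u-\theta-\ii s}\geq c\,\frac{1\wedge s^2}{u^3}. \nonumber
\end{align}
This gives \eqref{comp} and the exponential factor in \eqref{char}. The factor $C/(1+|s|)$ comes from the passage from $1$ to $0$: by \eqref{res}, $g_{-q}(1)=r_q(1,1)/W^{(q)}(0,1)$, and the product formula bounds the denominator from below.

Finally, $m$ is continuous and increases strictly to $\infty$, and $S_x(t)$ is non-decreasing in $x$. Together with \eqref{comp}, \eqref{char} and infinite divisibility, these are the only properties of the process used in Lemmas \ref{lem:LD}, \ref{lem:Y} and \ref{lem:loc} and in the proof that $S_\mu\in\cL_\lambda$ is equivalent to flatness. (Lemma \ref{lem:LD} (i) is needed there only for large $x$, and part (ii) uses only \eqref{comp}.) Those proofs therefore apply, with sums over $\mu$ read as integrals.
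\end{proof}

\end{document}
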